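\documentclass{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbf i}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Pol}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}

\title{Orbit closures of polygon recutting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adler's recutting is an action of the affine symmetric group on planar $n$-gons. Izosimov proved that it is completely integrable. We determine the closures of almost all of its orbits. For closed polygons and for polygons closed up to isometry, we count the tori in a regular level set and show that almost every torus is non-resonant. An orbit closure is then cut out by the known integrals and by discrete invariants, which split a level set of closed $n$-gons into as many as $2^{\lfloor n/2\rfloor}$ parts. For polygons closed up to a non-isometric similarity, we construct a complete system of real-analytic integrals.
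\end{abstract}

\tableofcontents

\section{Introduction}

A number of discrete integrable systems arise from elementary constructions with polygons. Integrability confines each orbit of such a system to a union of tori, but it does not tell which polygons can be reached from a given one. This paper answers the latter question for Adler's \emph{polygon recutting} \cite{Adler}. The recutting $\rho_j$ of a planar polygon $(v_i)$ reflects the triangle $v_{j-1}v_jv_{j+1}$ in the perpendicular bisector of its base $v_{j-1}v_{j+1}$ and takes the new apex as the $j$-th vertex. The following is known about these transformations.
\begin{itemize}
\item Adler \cite{Adler,Adler2} showed that they generate an action of the affine symmetric group $\tilde S_n$, have a Lax representation, and are related to the dressing chain \cite{VS}. He also found that they preserve a point, now called the \emph{circumcenter of mass} of a closed polygon \cite{TT2}.
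\item Recutting commutes with the discrete bicycle transformation \cite{TT}. Explicit expressions for its iterates are given in \cite{ATM}, and a projective variant is studied in \cite{AD}.
\item Izosimov \cite{Izo} considered three spaces: $n$-gons closed up to similarity modulo similarities, $\Pol_n^S/S$; $n$-gons closed up to isometry modulo isometries, $\Pol_n^E/E$; and closed $n$-gons modulo isometries, $\Pol_n/E$. (All similarities preserve orientation.) He gave a cluster description of recutting on the first space and proved integrability on the other two. There, a generic level set of his integrals is a finite union of tori, and a finite index subgroup acts on each torus by translations.
\end{itemize}

Three questions remain after \cite{Izo}. Do the orbits fill the tori? (For closed $n$-gons with $n\ge5$, even their infiniteness is only stated there as likely.) How many tori does a level set contain, and which of them are joined by recuttings? Are there integrals on $\Pol_n^S/S$ other than the monodromy and, for even $n$, the sum of every second angle? We answer all three, see Table \ref{table}.

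\begin{table}[ht]
\centering
\begin{tabular}{|l|p{4.6cm}|p{7cm}|}\hline
Space & Results of \cite{Izo} & Closure of almost every orbit\\\hline
$\Pol_n^E/E$, $n\ge3$ & Arnold--Liouville integrability & Level set of the integrals and charges (Theorem \ref{thm1})\\\hline
$\Pol_n/E$, $n\ge5$ & Non-Hamiltonian integrability & The same, also described in the plane (Theorems \ref{thm1} and \ref{thm2})\\\hline
$\Pol_n^S/S$, $n\ge3$ & Cluster structure & Discrete, separated by analytic integrals (Theorem \ref{thm3})\\\hline
\end{tabular}
\caption{Polygon spaces and orbit closures.}\label{table}
\end{table}

We begin with the first two rows. Put $\nu=0$ for $\Pol_n^E/E$ and $\nu=1$ for $\Pol_n/E$, and assume that $N:=n-2\nu\ge3$. Let $z_i=v_i-v_{i-1}\in\C$ be the edge vectors and $\ell_i=|z_i|$. Then $z_{i+n}=\alpha^2z_i$ with $|\alpha|=1$. We discard the case $\alpha^2=-1$ and choose $\mathrm{Re}\,\alpha>0$. Define polynomials in a real variable $s$ by
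\begin{equation}\label{gh}
g=\prod_{i=1}^n(1-\ell_i^2s),\qquad
A=\alpha\sum_{k\ge0}s^k\!\!\sum_{1\le i_1<\dots<i_{2k}\le n}\!\!z_{i_1}\bar z_{i_2}\cdots z_{i_{2k-1}}\bar z_{i_{2k}},\qquad h=\mathrm{Re}\,A .
\end{equation}
Up to signs, the coefficients of $g$ and $h$ are the integrals of \cite{Izo}.

\begin{definition}\label{def:reg}
A pair of real polynomials $(g,h)$ with $g(0)=1$, $h(0)>0$, $\deg g=n$, $\deg h\le\lfloor n/2\rfloor$ is \emph{regular} if:
\begin{enumerate}
\item $g$ has $n$ distinct positive roots $s_1<\dots<s_n$, none of which is a root of $h$;
\item $R:=(g-h^2)/s^{2\nu}$ is a polynomial of degree $N$ that has no multiple roots and is positive on $(-\infty,0]$.
\end{enumerate}
A \emph{gap} is a connected component $J$ of the set $\{s>0\mid R(s)>0\}$. Since $R(s_i)<0$, no $s_i$ lies in a gap. The \emph{index} $\ind J$ is the number of roots $s_i$ to the left of $J$.
\end{definition}

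We will see that almost every polygon gives a regular pair, and that $\mathrm{Im}\,A$ does not vanish on gaps. Let $\varepsilon_J=\pm1$ be its sign on $J$. The \emph{charges} of the polygon are the signs $\varepsilon_J$ with $\ind J\in\{0,n\}$ and the products $\varepsilon_J\varepsilon_{J'}$ with $\ind J=\ind J'$. Our main result is the following.

\begin{theorem}\label{thm1}
Consider recutting on $\Pol_n^E/E$ with $n\ge3$, or on $\Pol_n/E$ with $n\ge5$.
\begin{enumerate}
\item The level set of a regular pair $(g,h)$ with $m$ gaps consists of exactly $n!\,2^m$ tori of dimension $\lceil N/2\rceil-1$, one for each ordering of the side lengths and each choice of the signs $\varepsilon_J$. Two of these tori are related by recuttings if and only if they have the same charges.
\item The following holds for the level set of almost every polygon. If $\omega\in\tilde S_n$ is any element of infinite order, then $\omega^{2\cdot n!}$ acts on each torus as a translation all of whose orbits are dense.
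\item The orbit closure of almost every polygon is the set of all polygons with the same $g$, the same $h$, and the same charges.
\end{enumerate}
\end{theorem}

Thus almost all orbits are infinite, and on almost every level set a continuous invariant depends only on the charges. For a closed polygon, the sign on the first gap is opposite to that of the signed area. The charges contain more information than that, and for closed polygons we can also dispense with the quotient by isometries.

\begin{theorem}\label{thm2}
Let $n\ge5$.
\begin{enumerate}
\item The orbit closure of almost every closed $n$-gon in the plane consists of all closed $n$-gons with the same $g$, $h$, charges, and circumcenter of mass. In particular, it is invariant under all rotations about that center.
\item The charges split a regular level set in $\Pol_n/E$ into at most $2^{\lfloor n/2\rfloor}$ parts. This bound is attained for a non-empty open set of polygons.
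\end{enumerate}
\end{theorem}

We prove these theorems in Sections \ref{sec:iso} and \ref{sec:closed}. The exceptional sets have Lebesgue measure zero. The orbits on all regular level sets, resonant or not, are given by Proposition \ref{prop:dyn}. Non-regular level sets are not treated.

The proofs use the Jacobian of the curve $\mu^2=R(s)$. The passage from Lax matrices to divisors follows Mumford \cite{Mum}. B\"acklund transformations were identified with translations of Jacobians in \cite{KV}, and generalized Jacobians are used to keep track of a symmetry in \cite{Gav}. Our signs are modeled on the topological types of real sine-Gordon solutions \cite{Cher,GN}. Non-resonance rests on a feature of recutting: one can vary $h$ while keeping $R$ fixed, which moves the translation vectors inside a fixed torus.

For polygons closed up to similarity we have $z_{i+n}=az_i$ with $a\in\C^*$. When $|a|\neq1$ the picture is different.

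\begin{theorem}\label{thm3}
Let $n\ge3$. On each of the regions $|a|<1$ and $|a|>1$ of the $2n$-dimensional space $\Pol_n^S/S$, recutting has a family of real-analytic first integrals with the following properties.
\begin{enumerate}
\item Two polygons, each with pairwise distinct side lengths $\ell_i$, $i\in\Z$, lie in the same orbit if and only if all the integrals agree on them.
\item Some $2n$ of the integrals are independent almost everywhere.
\end{enumerate}
\end{theorem}

Where the lengths are distinct, one gets tautological invariants by sorting the sides. The point of the theorem is that our integrals are explicit and remain analytic across the infinitely many walls $\ell_i=\ell_j$. They are a variant of Birkhoff's connection matrix \cite{Bir}, which is conserved by $q$-Painlev\'e equations \cite{JS}. The lines in Lemma \ref{lem:pole} are analogous to the coordinates on monodromy manifolds used in \cite{JR}. A link between recutting and Painlev\'e equations was anticipated in \cite{Adler2}. Theorem \ref{thm3} is proved in Section \ref{sec:sim}.

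\section{Polygon spaces and Lax matrices}

An $n$-gon closed up to similarity is a sequence $(v_i\in\C)_{i\in\Z}$ with $v_i\ne v_{i-1}$ and $v_{i+n}=av_i+c$. It is closed up to isometry if $|a|=1$, and closed if $a=1$, $c=0$. The recutting $\rho_j$ is performed at all vertices with indices congruent to $j$ modulo $n$. It is defined whenever $\ell_j\ne\ell_{j+1}$. It interchanges these two lengths and preserves $z_j+z_{j+1}$ and $z_j\bar z_{j+1}$ \cite[Section 2]{Izo}. Therefore it preserves the product $L(z_j)L(z_{j+1})$, where
\[
L(z)=\begin{pmatrix}1&tz\\ t\bar z&1\end{pmatrix},\qquad \det L(z)=1-|z|^2t^2 .
\]
This is a matrix form of the quaternionic refactorization of \cite{Izo}. Put $s=t^2$ and call a matrix polynomial \emph{special} if it has the form
\[
\begin{pmatrix}U(s)&tV(s)\\ t\bar V(s)&\bar U(s)\end{pmatrix},
\]
where the bar conjugates coefficients. Products of special matrices are special.

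Suppose that $a=\alpha^2$ with $|\alpha|=1$. Set $\Delta=\diag(\alpha,\bar\alpha)$ and
\[
M(z)=L(z_1)\cdots L(z_n)\Delta .
\]
The upper left entry of $M$ is the polynomial $A$ of \eqref{gh}, so $\det M=g$ and $\operatorname{tr}M=2h$. The recuttings $\rho_1,\dots,\rho_{n-1}$ preserve $M$. Let $\Sigma$ be the shift $(\Sigma z)_i=z_{i+1}$. Since $\Delta L(z)=L(az)\Delta$ and $\Sigma\rho_n=\rho_{n-1}\Sigma$, we have
\begin{equation}\label{shift}
M(\Sigma z)=L(z_1)^{-1}M(z)L(z_1),\qquad M(\Sigma\rho_nz)=M(\Sigma z).
\end{equation}

The next lemma is a version of the factorization results in \cite[Section 4.1]{Izo}.

\begin{lemma}\label{lem:fac}
Let $M$ be special, of degree at most $n$ in $t$, and let $\det M=\prod_{i=1}^n(1-\ell_i^2s)$ with distinct $\ell_i>0$. Then $M=L(z_1)\cdots L(z_n)M(0)$ for unique $z_i$ with $|z_i|=\ell_i$. These $z_i$ depend continuously on $M$.
\end{lemma}
\begin{proof}
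At $t=1/\ell_1$ the determinant has a simple zero, so $M$ has rank one. Being special, it has a column whose entries are non-zero and of equal modulus. Hence its image is spanned by $(1,\bar z_1/\ell_1)^T$ for a unique $z_1$ with $|z_1|=\ell_1$. This vector spans the image of $L(z_1)$ at the same point, so no other first factor is possible. The matrix $\adj L(z_1)\cdot M$ vanishes at $t=1/\ell_1$, and by parity at $t=-1/\ell_1$. So $L(z_1)^{-1}M$ is a special polynomial of degree at most $n-1$, and we conclude by induction.
\end{proof}

\section{Recutting of polygons closed up to isometry: orbit closures}\label{sec:iso}

In this section we prove Theorem \ref{thm1}. The cases $\nu=0$ and $\nu=1$ are treated together. Put $G=\lceil N/2\rceil-1\ge1$.

\subsection{Level sets as isospectral sets}

For any polygon we can write
\[
M=h+s^\nu X,\qquad X=\begin{pmatrix}\I b&tB\\ t\bar B&-\I b\end{pmatrix},
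\]
with polynomials $b\in\R[s]$ and $B\in\C[s]$. For $\nu=1$ this uses $\alpha=1$ and $\sum z_i=0$. These polynomials satisfy
\begin{equation}\label{iso}
b^2-sB\bar B=R,\qquad \deg b\le\lfloor N/2\rfloor,\qquad \deg B\le G .
\end{equation}
On a gap we have $b^2\ge R>0$. So $\mathrm{Im}\,A=s^\nu b$ has no zeros there, and $\varepsilon_J$ is the sign of $b$ on $J$. If $\nu=1$, then $b(0)=\mathrm{Im}\sum_{i<j}z_i\bar z_j$ is $-2$ times the signed area.

By \eqref{iso}, $R\ge0$ on $(-\infty,0]$. Hence a polygon fails to give a regular pair only if $(g,h)$ lies in a proper algebraic subset. The map taking a polygon to $(g,h)$ is a submersion almost everywhere \cite[Sections 4.7 and 5]{Izo}. So almost every polygon gives a regular pair, and any property of almost all regular pairs holds for almost all polygons.

Fix a regular pair. Let $\tilde\X$ be the set of solutions $X=(b,B)$ of \eqref{iso}. It is compact, because \eqref{iso} bounds $b$ and $B$ on $[-2,-1]$. Rotating a polygon by an angle $\theta$ multiplies $B$ by $e^{\I\theta}$, and we put $\X=\tilde\X/S^1$. Give a side the \emph{label} $i$ if its length is $s_i^{-1/2}$, and let $\pi(j)$ be the label of $z_j$.

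\begin{proposition}\label{prop:level}
The map $z\mapsto(\pi,X)$ is a homeomorphism from the set of edge sequences of polygons with the given $(g,h)$ onto $S_n\times\tilde\X$. Thus the level set modulo isometries is $S_n\times\X$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:fac} to $h+s^\nu X$. If $\nu=0$, its value at $t=0$ is $\diag(\alpha,\bar\alpha)$ with $|\alpha|=1$ and $\mathrm{Re}\,\alpha=h(0)>0$. If $\nu=1$, this value is the identity and the term linear in $t$ vanishes, which means that the polygon is closed.
\end{proof}

\subsection{The spectral curve and the real tori}

Let $C$ be the smooth projective curve $\mu^2=R(s)$. It has genus $G$ and carries the involutions $\iota(s,\mu)=(s,-\mu)$ and $\tau(s,\mu)=(\bar s,\bar\mu)$. Let $H$ be the pole divisor of $s$. The points over $s=0$ and $s=\infty$ are real, that is, fixed by $\tau$. Let $K$ be the kernel of $1+\tau$ on $\Jac C$, and let $\T$ be its identity component. Since $\tau$ is anti-holomorphic, $\T$ is a torus of dimension $G$ whose Lie algebra is a real form of that of $\Jac C$. For every divisor $W$, the class of $W-\tau W$ lies in $\T$, as one sees by moving the points of $W$ to a real point.

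Let $X\in\tilde\X$. Then $B\ne0$, since $R$ has no multiple roots. Put $O_X=(0,b(0))$, and note that $O_X\ne\iota O_X$. If $N$ is odd, then $\deg B=G$, and we let $\infty_X$ be the only point at infinity. If $N$ is even, then $\deg b=N/2$, and we let $\infty_X$ be the point at infinity where $\mu/b=1$. Define an effective divisor of degree $G$ by
\[
D_X=\sum_{\bar B(\gamma)=0}(\gamma,b(\gamma))+(G-\deg B)\,\infty_X ,
\]
with roots counted with multiplicity. It depends continuously on $X$.

Conjugation by $\diag(t,1)$ turns $X$ and $L(z)$ into
\begin{equation}\label{gauge}
\begin{pmatrix}\I b&B\\ s\bar B&-\I b\end{pmatrix},\qquad \begin{pmatrix}1&z\\ s\bar z&1\end{pmatrix}.
\end{equation}
We use this form in the rest of this section and in Section \ref{sec:closed}. The eigenvector of $X$ with eigenvalue $\I\mu$ is $(\psi_X,1)^T$, where
\[
\psi_X=\frac{\I(\mu+b)}{s\bar B}=\frac{-\I B}{\mu-b}.
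\]

\begin{lemma}\label{lem:div}
The pole divisor of $\psi_X$ is $D_X+O_X$. The divisor $D_X$ contains no divisor of the form $Q+\iota Q$, and
\begin{equation}\label{divf}
\dv(\mu-b)=D_X+\tau D_X+O_X-GH-\iota\infty_X .
\end{equation}
\end{lemma}
\begin{proof}
We use the identity $(\mu-b)(\mu+b)=-sB\bar B$. Let $\gamma$ be a root of $sB\bar B$. If $b(\gamma)\ne0$, then $s$ is a local coordinate at both points over $\gamma$, and exactly one of $\mu\pm b$ vanishes at each. The orders are then read off from the formulas for $\psi_X$. If $b(\gamma)=0$, then $\gamma$ is a root of $R$, and hence a simple root of $sB\bar B$. At the branch point over $\gamma$, both $\mu\pm b$ have simple zeros and $s-\gamma$ has a double zero. The claims at finite points follow.

For odd $N$, at infinity $\psi_X$ vanishes and $\mu-b$ has a pole of order $2G+1$. For even $N$, at $\iota\infty_X$ the function $\psi_X$ vanishes and $\mu-b$ has a pole of order $G+1$. At $\infty_X$, the function $\mu+b$ has a pole of order $G+1$. So there $\psi_X$ has order $\deg B-G$ and $\mu-b$ has order $G-2\deg B$, as required.
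\end{proof}

\begin{proposition}\label{prop:abel}
Fix a point $O$ over $s=0$ and a point $\infty_*$ over $s=\infty$. The map $X\mapsto[D_X]$ is a homeomorphism from $\{X\in\X\mid O_X=O,\ \infty_X=\infty_*\}$ onto
\[
Y=\{[D]\in\Pic^GC\mid D+\tau D+O\sim GH+\iota\infty_*\}.
\]
The set $Y$ is non-empty, and so is a coset of $K$.
\end{proposition}
\begin{proof}
By \eqref{divf}, the map takes values in $Y$. An effective divisor of degree $G$ containing no $Q+\iota Q$ is non-special, so $[D_X]$ determines $D_X$. The latter determines $b$ by \eqref{divf}, and it determines the roots of $B$. By \eqref{iso} we recover $B$ up to a factor in $S^1$. So the map is injective.

To prove surjectivity, represent a class in $Y$ by an effective divisor $D$. There is a real function $f$ on $C$ with divisor $D+\tau D+O-GH-\iota\infty_*$. The bound on its poles gives $f=c\mu-b$ with $c\in\R$, $b\in\R[s]$ and $\deg b\le\lfloor N/2\rfloor$. The order of $f$ is odd at $O$ and even at $\iota O$. Hence $c\ne0$, and we may take $c=1$. Then
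\[
b^2-R=f\cdot(f\circ\iota)=\kappa\, sB\bar B,\qquad\kappa\in\R,
\]
where the roots of $\bar B$ are the $s$-coordinates of the finite points of $D$. Since $R(s_1)<0$, we have $\kappa>0$, and we absorb $\kappa$ into $B$. We get $X=(b,B)\in\tilde\X$ with $O_X=O$. Also $\infty_X=\infty_*$, because for even $N$ the pole of $f$ at $\infty_*$ has smaller order than that of $\mu$. The finite parts of $D$ and $D_X$ agree by construction, and the parts at infinity agree by \eqref{divf}. So the map is a continuous bijection, and by compactness a homeomorphism.

Finally, the real points over $s\le0$ lie on one component of the real locus of $C$, since the two branches meet over the least real root of $R$. This component contains $O$ and $\iota\infty_*$. So $[\iota\infty_*-O]$ lies in the identity component of the fixed point set of $\tau$ in $\Jac C$, and it equals $2x$ for some $x$ with $\tau x=x$. A point $Q$ over $s_1$ satisfies $\tau Q=\iota Q$. Therefore $G[Q]+x\in Y$.
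\end{proof}

\begin{proposition}\label{prop:signs}
The signs $(\varepsilon_J)$ give a bijection between the connected components of $\X$ and $\{\pm1\}^m$.
\end{proposition}
\begin{proof}
The signs are locally constant. The sign on the first gap determines $O_X$, and for even $N$ the sign on the last gap determines $\infty_X$. Consider $f=\mu-b$ at real points of $C$ where it does not vanish. By \eqref{iso}, its sign is $-\varepsilon_J$ over a gap $J$, and is the sign of $\mu$ over $s<0$.

Suppose that $X$ and $X'$ have the same signs. Then $f'/f\ge0$ on the real locus. By Witt's theorem \cite{Witt}, a rational function on a real curve that is non-negative at its real points is a sum of two squares of real rational functions. So $f'/f=\varphi\bar\varphi$, where $\bar\varphi(Q)=\overline{\varphi(\tau Q)}$. By \eqref{divf}, the divisor $Z=D_{X'}-D_X-\dv\varphi$ satisfies $Z+\tau Z=0$. Hence $Z=W-\tau W$ for some $W$, and $[D_{X'}-D_X]\in\T$. By Proposition \ref{prop:abel}, $X$ and $X'$ lie in one component.

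It remains to realize all signs. The set $\X$ is non-empty, and replacing $b$ by $-b$ reverses all signs. Take $c$ between two consecutive gaps with $R(c)<0$, and a point $Q$ over $c$. Then $Q+\tau Q-H=\dv(s-c)$. By Proposition \ref{prop:abel}, there is $X'$ with $O_{X'}=O_X$, $\infty_{X'}=\iota\infty_X$ and
\[
D_{X'}=D_X+Q-\iota\infty_X+\dv\varphi
\]
for some function $\varphi$. Now \eqref{divf} gives $f'/f=\kappa(c-s)\varphi\bar\varphi$ with real $\kappa$. Comparing signs over $s<0$, we find $\kappa>0$. So passing to $X'$ reverses exactly the signs to the right of $c$. These operations generate all sign changes.
\end{proof}

\subsection{Recutting as translation}

Consider the points
\[
P_i=\bigl(s_i,\ \I h(s_i)/s_i^\nu\bigr)\in C,
\]
at which the eigenvalue $h+\I s^\nu\mu$ of $M$ vanishes. They are not branch points, and $\tau P_i=\iota P_i$. Let $\Lambda=\{k\in\Z^n\mid\sum k_i=0\}$. For $k\in\Lambda$ the class of $\sum k_iP_i$ lies in $K$. So Proposition \ref{prop:abel} defines a map $T_k\colon\X\to\X$ that preserves $O_X$ and $\infty_X$ and adds this class to $[D_X]$.

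\begin{proposition}\label{prop:dyn}
On a regular level set the following holds.
\begin{enumerate}
\item The orbit of $(\pi,X)$ is $\{(\pi',T_kX)\mid\pi'\in S_n,\ k\in\Lambda\}$.
\item A non-trivial element of the kernel of $\tilde S_n\to S_n$ acts on each sheet $\{\pi\}\times\X$ as $T_k$ for some $k\ne0$.
\item The map $T_k$ multiplies $\varepsilon_J$ by $(-1)^{k_1+\dots+k_{\ind J}}$.
\end{enumerate}
\end{proposition}

We first describe the shift. Let $\E_X$ be the line subbundle of the trivial rank two bundle on $C$ spanned by the eigenvector $(\psi_X,1)^T$. By Lemma \ref{lem:div}, $\E_X\simeq\mathcal O(-D_X-O_X)$.

\begin{lemma}\label{lem:shift}
Let $X$ and $X'$ correspond to $z$ and $\Sigma z$, and let $z_1$ have label $i$. Then
\[
\varepsilon_J'=\varepsilon_J\sgn(s_i-s)\ \ (s\in J),\qquad O_{X'}=O_X,\qquad\infty_{X'}=\iota\infty_X .
\]
The matrix $L=L(z_1)$ defines a meromorphic map $\E_{X'}\to\E_X$ with divisor $P_i-\infty_{X'}$. Consequently, $D_{X'}\sim D_X+P_i-\infty_{X'}$.
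\end{lemma}
\begin{proof}
By \eqref{shift}, $XL=LX'$. The first row of this identity reads
\[
B'=B+\I z_1(b+b'),\qquad \I(b-b')=s(z_1\bar B'-\bar z_1B).
\]
Eliminating $B'$, we get for real $s$
\[
(1-\ell_1^2s)\,b'=(1+\ell_1^2s)\,b-2s\,\mathrm{Im}(z_1\bar B).
\]
On a gap $\sqrt s\,|B|<|b|$, so $|2s\,\mathrm{Im}(z_1\bar B)|<2\sqrt s\,\ell_1|b|\le(1+\ell_1^2s)|b|$. This proves the rule for the signs. The first gap has index $0$, and for even $N$ the last gap has index $n$. This gives the rules for $O_{X'}$ and $\infty_{X'}$.

The matrix $L$ takes eigenvectors of $X'$ to eigenvectors of $X$, and it is invertible for finite $s\ne s_i$. At $s=s_i$ its kernel is that of $M(\Sigma z)=L(z_2)\cdots L(z_n)\Delta L$, which is the fiber of $\E_{X'}$ at $P_i$. So the only finite zero of our map is $P_i$. It is simple, because $\det L$ has a simple zero there.

Since $\deg\E_X=\deg\E_{X'}$, the orders at infinity add up to $-1$. This finishes the proof for odd $N$. For even $N$, the function $\psi_{X'}$ does not vanish at $\infty_{X'}$, so $(1,1/\psi_{X'})^T$ generates $\E_{X'}$ near that point. By \eqref{gauge}, its image under $L$ has a simple pole. The order at the other point at infinity is therefore zero.
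\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dyn}]
For $j<n$, the recutting $\rho_j$ preserves $X$ and swaps $\pi(j)$ with $\pi(j+1)$. The recutting $\rho_n$ swaps $i=\pi(1)$ with $j=\pi(n)$. By \eqref{shift}, the polygons $z$ and $\rho_nz$ have the same matrix after the shift. Applying Lemma \ref{lem:shift} to both, we find that $\rho_n$ acts on $X$ as $T_{e_i-e_j}$, where $e_1,\dots,e_n$ is the standard basis of $\Z^n$. It multiplies $\varepsilon_J$ by $\sgn\bigl((s_i-s)(s_j-s)\bigr)$, $s\in J$. Any two labels can occur as $i$ and $j$, so part 3 follows.

Now follow the pair $(\pi,k)$ along a word in the generators, where $k\in\Lambda$ is the accumulated translation. Encode this pair by the affine permutation with values $\pi(j)+nk_{\pi(j)}$ at $j=1,\dots,n$. The rules just found are the rules for right multiplication by the standard generators of $\tilde S_n$. Right multiplication is simply transitive, which proves parts 1 and 2.
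\end{proof}

\subsection{Non-resonance}

Since $P_i+\tau P_i\sim H$, for $k\in\Lambda$ we have
\begin{equation}\label{xk}
x_k:=\Bigl[2\sum k_iP_i\Bigr]=\Bigl[\sum k_i(P_i-\tau P_i)\Bigr]\in\T .
\end{equation}

\begin{proposition}\label{prop:nonres}
For almost every regular pair and all non-zero $k\in\Lambda$, the element $x_k$ generates a dense subgroup of $\T$.
\end{proposition}

To prove this we fix the curve. Let $R$ be as in Definition \ref{def:reg}. Let $\mathcal H$ be the set of real polynomials $h$ with $\deg h\le\lfloor n/2\rfloor$ and $h(0)>0$ such that $g=h^2+s^{2\nu}R$ has $n$ distinct positive roots $s_1<\dots<s_n$, none of which is a root of $h$. This is an open subset of $\R^{\lfloor n/2\rfloor+1}$. The normalized pair $(g/g(0),h/\sqrt{g(0)})$ is regular, and rescaling $\mu$ identifies its curve and its points $P_i$ with those defined by $R$ and $h$. The normalization is a submersion from the pairs $(R,h)$ onto the regular pairs. By Fubini's theorem, it is enough to treat almost every $h\in\mathcal H$ for each fixed $R$.

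\begin{lemma}\label{lem:crit}
Let $p\ne0$ be a complex polynomial, and let $k\in\Lambda$ be non-zero. The set of $h\in\mathcal H$ such that
\begin{equation}\label{crit}
\sum_{i=1}^n\frac{k_i\,p(s_i)\,u(s_i)}{g'(s_i)}=0\quad\text{for all } u\in\R[s] \text{ with } \deg u\le\lfloor n/2\rfloor
\end{equation}
has measure zero.
\end{lemma}
\begin{proof}
Passing to the real or imaginary part, we may assume that $p$ is real. The condition that $g$ vanishes at a given root of $p$ is a non-trivial algebraic equation on $h$. So we may also assume that $p(s_i)\ne0$ for all $i$.

Let $w$ be the polynomial of degree less than $n$ with $w(s_i)=k_ip(s_i)$. Near infinity,
\[
\frac{w(s)}{g(s)}=\sum_{j\ge0}s^{-j-1}\sum_{i=1}^n\frac{w(s_i)s_i^j}{g'(s_i)} .
\]
Thus \eqref{crit} says that $\deg w\le\lceil n/2\rceil-2$. The $k_i$ are not all equal, so none of the polynomials $w-k_ip$ is identically zero. Each $s_i$ is a root of $w-k_ip$. Hence $w$ determines $(s_1,\dots,s_n)$ up to finitely many choices, and these $n$-tuples form a semialgebraic set of dimension at most $\lceil n/2\rceil-1$.

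The roots and the leading coefficient determine $g$, and $g$ determines $h$. For odd $n$, the leading coefficient of $g$ is that of $R$ and is fixed. So for either parity, the polynomials $h$ in question form a semialgebraic set of dimension at most $\lfloor n/2\rfloor<\dim\mathcal H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonres}]
An element generates a dense subgroup of $\T$ if and only if no non-trivial character $\chi$ equals $1$ on it. There are countably many pairs $(k,\chi)$, so we fix one. The differential of $-\I\log\chi$ extends to a non-zero complex linear functional on the Lie algebra of $\Jac C$. That is, it is a holomorphic differential on $C$, which we write as
\begin{equation}\label{omega}
\frac{p(s)\,ds}{s^\nu\mu},\qquad p\in\C[s],\quad p\ne0 .
\end{equation}
Under a variation $\delta h=u$, the roots of $g$ move by $\delta s_i=-2h(s_i)u(s_i)/g'(s_i)$. At $P_i$ we have $s^\nu\mu=\I h(s_i)$. So the derivative of $-\I\log\chi(x_k)$ in the direction $u$ is $4\I$ times the sum in \eqref{crit}. By Lemma \ref{lem:crit}, the function $h\mapsto\chi(x_k)$ has non-zero differential almost everywhere on $\mathcal H$. Therefore the set where it equals $1$ has measure zero.
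\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The count and the dimension of the tori follow from Propositions \ref{prop:level}, \ref{prop:abel} and \ref{prop:signs}. For $k\in\Lambda$, the partial sums $k_1+\dots+k_j$ vanish for $j=0,n$ and are arbitrary for $0<j<n$. By Proposition \ref{prop:dyn}, two sign vectors are therefore related by recuttings exactly when their charges agree. This proves part 1.

If $\omega$ has infinite order, then $\omega^{n!}$ is a non-trivial element of the kernel of $\tilde S_n\to S_n$. So $\omega^{2\cdot n!}$ acts on each sheet as translation by some $x_k$ with $k\ne0$. Part 2 now follows from Proposition \ref{prop:nonres}. By parts 1 and 2, almost every orbit meets exactly the tori with its own charges and is dense in each of them. This is part 3.
\end{proof}

\section{Recutting of closed polygons: rotations and charges}\label{sec:closed}

In this section $\nu=1$, and we prove Theorem \ref{thm2}. For the first part we repeat the argument above while keeping track of rotations.

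Let $O$ and $\iota O$ be the points over $s=0$. Consider line bundles on $C$ equipped with an identification of the fibers at these two points. The classes of degree zero form the generalized Jacobian $\hat J$, an extension of $\Jac C$ by $\C^*$, see \cite{Serre}. A divisor of degree zero disjoint from $O$ and $\iota O$ defines an element of $\hat J$. This element is trivial when the divisor is $\dv\varphi$ with $\varphi(O)=\varphi(\iota O)$. The invariant $1$-forms on $\hat J$ correspond to the differentials \eqref{omega} with $\deg p\le G$.

The involution $\tau$ acts on $\C^*\subset\hat J$ by conjugation. So the identity component $\hat\T$ of the kernel of $1+\tau$ on $\hat J$ is a compact torus containing $S^1\subset\C^*$. Its Lie algebra is a real form of that of $\hat J$.

\begin{proposition}\label{prop:rot}
For almost every regular pair, the closure of each orbit in $S_n\times\tilde\X$ is invariant under rotations.
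\end{proposition}
\begin{proof}
Consider the set of $X\in\tilde\X$ with given $O_X=O$ and given $\infty_X$. By \eqref{gauge}, the fiber of $\E_X$ at $O$ is spanned by $(1,0)^T$, and the fiber at $\iota O$ contains a unique vector of the form $(*,1)^T$. Identify the fibers by matching these vectors. A rotation by $\theta$ conjugates $X$ by $\diag(e^{\I\theta},1)$, and so it acts on the resulting class by $e^{\pm\I\theta}\in S^1$. Together with Proposition \ref{prop:abel}, this shows that our compact set is embedded $S^1$-equivariantly in a coset of $\hat J$.

At $s=0$ the matrix $L(z_1)$ is upper triangular with unit diagonal. Hence the map of Lemma \ref{lem:shift} respects the identifications of fibers. The proof of Proposition \ref{prop:dyn} then shows that the kernel of $\tilde S_n\to S_n$ acts by translations by the classes of $\sum k_iP_i$ in $\hat J$.

The function $s-s_i$ takes equal values at $O$ and $\iota O$, so \eqref{xk} holds in $\hat J$, with $\hat\T$ in place of $\T$. Lemma \ref{lem:crit} allows any non-zero $p$. So the proof of Proposition \ref{prop:nonres} applies without change, and for almost every regular pair $x_k$ generates a dense subgroup of $\hat\T$ when $k\ne0$. The closure of an orbit is then a union of cosets of $\hat\T$, and $\hat\T$ contains $S^1$.
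\end{proof}

\begin{proposition}\label{prop:sharp}
For each $n\ge5$ there is a non-empty open set of regular pairs with $\lfloor n/2\rfloor$ gaps, all of index $0$ or $n$.
\end{proposition}
\begin{proof}
We perturb the integrals of a regular star polygon. Put $r=\lceil n/2\rceil-1$ and $\theta=\pi r/n$. Let $\mathsf T_n$ be the Chebyshev polynomial, and set
\[
g_0=(1-s)^n,\qquad h_0=(-1)^r(1-s)^{n/2}\,\mathsf T_n\!\left(\frac{\cos\theta}{\sqrt{1-s}}\right).
\]
Then $h_0$ is a polynomial of degree at most $\lfloor n/2\rfloor$, and $h_0(0)=1$. The identity
\[
1-\mathsf T_n(x)^2=4^{n-1}(1-x^2)\prod_{j=1}^{n-1}\bigl(x-\cos(\pi j/n)\bigr)^2
\]
gives
\[
R_0:=\frac{g_0-h_0^2}{s^2}=\kappa\,(\sin^2\theta-s)\prod_{j=1}^{r-1}(s-c_j)^2,\qquad c_j=1-\frac{\cos^2\theta}{\cos^2(\pi j/n)},
\]
with $\kappa>0$ and $0<c_{r-1}<\dots<c_1<\sin^2\theta<1$. For even $n$ we have $\deg R_0=N-1$, which forces $\deg h_0=n/2$.

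Choose a real polynomial $u$ with $\deg u\le\lfloor n/2\rfloor-2$ such that $u(c_j)h_0(c_j)>0$ for all $j$. For even $n$, require also that the coefficient of $s^{n/2-2}$ in $u$ has sign opposite to the leading coefficient of $h_0$. This is possible, since the number of conditions equals the number of coefficients. For $h=h_0+\eta s^2u$ we get
\[
R=R_0-2\eta uh_0-\eta^2s^2u^2 .
\]
For small $\eta>0$, this polynomial is positive at $0$, is negative at $1$ and at each $c_j$, and has $2r-1$ distinct roots in $(0,1)$. For odd $n$ these are all $N$ of its roots. For even $n$ its coefficient of $s^N$ is positive, so the remaining root lies in $(1,\infty)$. In both cases there are $\lfloor n/2\rfloor$ gaps, and none of them has $1$ in its closure.

Finally, replace $g_0$ by $\prod(1-\ell_i^2s)$, where the $\ell_i$ are distinct, close to $1$, and satisfy $\sum\ell_i^2=n$. Then $g-h^2$ is still divisible by $s^2$, and the pair $(g,h)$ is regular. Each gap lies on one side of all the $s_i$. These properties are open.
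\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
On a regular level set the signed area is non-zero, because its square is $R(0)/4$. For such polygons the circumcenter of mass is defined, depends continuously on the polygon, commutes with isometries, and is preserved by recutting \cite{Adler,TT2}. A polygon is determined by this point and its edge vectors. So part 1 follows from Theorem \ref{thm1} and Proposition \ref{prop:rot}.

A polynomial $R$ of degree $n-2$ has at most $\lfloor n/2\rfloor$ gaps, which gives the upper bound in part 2. For the pairs of Proposition \ref{prop:sharp}, each sign $\varepsilon_J$ is a charge. All choices of signs occur by Theorem \ref{thm1}, so the bound is attained.
\end{proof}

\section{Recutting of polygons closed up to similarity: analytic integrals}\label{sec:sim}

In this section we prove Theorem \ref{thm3}. Reversing the order of the vertices replaces $a$ by $a^{-1}$, so we assume that $q:=|a|<1$. We return to the variable $t$ and write $L_i=L(z_i)$ and $\sigma=\diag(1,-1)$. The products
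\[
F_k(t)=L_kL_{k+1}L_{k+2}\cdots
\]
converge to entire functions, since $\ell_i$ decays geometrically as $i\to+\infty$. Define
\begin{equation}\label{Pi}
\Pi(t)=\lim_{k\to-\infty}(-1)^kF_k(t)^{-1}\sigma F_k(t).
\end{equation}

\begin{proposition}\label{prop:Pi}
The limit \eqref{Pi} exists and is holomorphic on $\C^*\setminus\{\pm1/\ell_i\}$. It is invariant under recutting. For each $r>0$, the matrix $\Pi(\I r)$ is a real-analytic function of $(z_1,\dots,z_n,a)$ on the whole region $|a|<1$.
\end{proposition}
\begin{proof}
Write $\kappa(F)=\|F\|\,\|F^{-1}\|$. The matrix $L_i$ is normal with eigenvalues $1\pm t\ell_i$. Hence $\prod_{i\in\Z}\kappa(L_i)$ converges locally uniformly on the stated domain, and the numbers $\kappa(F_k)$ are locally uniformly bounded. Two consecutive terms in \eqref{Pi} differ by
\begin{equation}\label{diff}
\pm F_k^{-1}\bigl(L_{k-1}^{-1}\sigma L_{k-1}+\sigma\bigr)F_k=\pm F_k^{-1}\,\frac{2\sigma L_{k-1}}{1-t^2\ell_{k-1}^2}\,F_k=O(q^{|k|/n}).
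\end{equation}
This proves convergence. The recutting $\rho_j$ preserves $F_k$ unless $k\equiv j+1\pmod n$, so it preserves the limit.

Now let $t=\I r$ and $z_i=\ell_ie^{\I\vartheta_i}$. All $\log\ell_i$ and $\vartheta_i$ are linear functions of their values for $1\le i\le n$ and of $\log q$ and $\arg a$, with coefficients $O(1+|i|)$. Let these parameters vary in a complex $\eta$-neighborhood of a real point, with $\eta$ small. The product $F_1$ remains holomorphic and invertible. We have
\[
L_i=\Theta_i\begin{pmatrix}1&t\ell_i\\ t\ell_i&1\end{pmatrix}\Theta_i^{-1},\qquad\Theta_i=\diag(e^{\I\vartheta_i},1).
\]
The middle factors are still normal, and the product of their condition numbers is bounded. With a constant $c$ independent of $\eta$, we have $\kappa(\Theta_i^{-1}\Theta_{i+1})\le e^{c\eta}$ and $\kappa(\Theta_i)\le e^{c\eta(1+|i|)}$. Therefore \eqref{diff} is $O(e^{c'\eta|k|}q^{|k|/n})$ for another such constant $c'$. For small $\eta$ the convergence is uniform, so the limit is holomorphic in the parameters.
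\end{proof}

For $t=\I r$, each $L_i$ is a scalar multiple of a unitary matrix. Hence
\[
\Pi(\I r)=\begin{pmatrix}\gamma(r)&\beta(r)\\ \overline{\beta(r)}&-\gamma(r)\end{pmatrix},\qquad\gamma(r)\in\R .
\]
Rescale each polygon so that $\ell_1\cdots\ell_n=1$. Recutting preserves this normalization. A rotation fixes $\gamma$ and multiplies $\beta$ by a constant in $S^1$. Thus
\begin{equation}\label{ints}
\gamma(r),\qquad \mathrm{Re}\bigl(\beta(r)\overline{\beta(r')}\bigr),\qquad \mathrm{Im}\bigl(\beta(r)\overline{\beta(r')}\bigr)\qquad(r,r'>0)
\end{equation}
are real-analytic first integrals on the region $|a|<1$ of $\Pol_n^S/S$. Their completeness follows from two lemmas, in both of which the lengths $\ell_i$, $i\in\Z$, are pairwise distinct.

\begin{lemma}\label{lem:pole}
The function $\Pi$ has a simple pole at each $t_i=1/\ell_i$. For every $k\le i$, the row space of its residue is the row space of the rank one matrix $F_k(t_i)$.
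\end{lemma}
\begin{proof}
Write $\Pi=F_i^{-1}\Pi^-F_i$, where $\Pi^-=\lim(-1)^kQ_k^{-1}\sigma Q_k$ and $Q_k=L_k\cdots L_{i-1}$. The estimate \eqref{diff} shows that $\Pi^-$ is holomorphic near $t_i$. For real $t$ we have $L_j^*\sigma L_j=(\det L_j)\sigma$, and so
\[
\sigma Q_k^{-1}\sigma Q_k=Q_k^*Q_k/\det Q_k .
\]
Thus $\sigma\Pi^-(t_i)$ is a limit of definite Hermitian matrices of determinant $1$, and is itself definite.

The image of $L_i(t_i)$ is spanned by a vector $v$ with $v^*\sigma v=0$. By definiteness, $\Pi^-(t_i)v$ is not proportional to $v$. The kernel of $\adj L_i(t_i)$ is $\C v$, so $\adj L_i\cdot\Pi^-L_i$ is non-zero at $t_i$. The claim now follows from
\[
\Pi=\frac{F_{i+1}^{-1}\cdot\adj L_i\cdot\Pi^-L_iF_{i+1}}{1-t^2\ell_i^2},
\]
since all $L_j$ with $j\ne i$ are invertible at $t_i$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that two polygons $z$ and $z'$ have the same lengths $\ell_i$, and that $F_k(t_i)$ and $F_k'(t_i)$ have the same row space for all $k\le i$. Then $z=z'$.
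\end{lemma}
\begin{proof}
The zeros $\pm t_i$, $i\ge k$, of $\det F_k$ are simple. At $t_i$, the matrices $F_k$ and $F_k'$ have the same kernel, so $F_k'\adj F_k$ vanishes. The same holds at $-t_i$, because $F_k(-t)=\sigma F_k(t)\sigma$. Hence $F_k'F_k^{-1}$ is entire. Moreover,
\[
\|F_k'F_k^{-1}\|\le\prod_{i\in\Z}\frac{1+|t|\ell_i}{\bigl|1-|t|\ell_i\bigr|}.
\]
The right-hand side is finite when $|t|$ is not one of the $t_i$, and it is unchanged when $t$ is replaced by $t/q$. So $F_k'F_k^{-1}$ is bounded on a sequence of circles going to infinity. It is therefore constant, and equal to its value at $0$, the identity. Thus $F_k'=F_k$ for all $k$, and $L_k'=L_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that the integrals \eqref{ints} agree on two normalized polygons with distinct side lengths. After a rotation, their functions $\Pi$ agree on the positive imaginary axis, and hence everywhere. By Lemma \ref{lem:pole}, the two polygons have the same set of side lengths.

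Recuttings act on the lengths by affine permutations, so we may recut both polygons until $\ell_i>\ell_{i+1}$ for all $i$. The two sequences of lengths then differ by a shift of indices. This shift is zero, because $\ell_1\cdots\ell_n=1$ for both. By Lemmas \ref{lem:pole} and \ref{lem:rigid}, the recut polygons coincide. This proves part 1.

Let $d$ be the maximal dimension of the span of the differentials of the integrals. The region $|a|<1$ is connected, so by analyticity some $d$ integrals are independent almost everywhere. Take a point with distinct lengths where they are independent. Near it, all the integrals are functions of these $d$. If $d<2n$, then part 1 gives distinct points of one orbit in an arbitrarily small neighborhood of this point. That is impossible: in such a neighborhood the lengths are ordered in the same way, and only the identity of $\tilde S_n$ preserves their order. So $d=2n$.
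\end{proof}

\end{document}
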